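\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{stretchalgorithm}[theorem]{Stretching Algorithm}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem*{openproblem*}{Open problem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bi}[1]{\{0,1\}^{#1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hdh}{H_{\mathrm{dh}}}
\newcommand{\img}{\mathrm{Im}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\ppoly}{\mathsf{P}/\mathsf{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}
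\newcommand{\Kpoly}{\mathrm{K}^{\poly}}
\renewcommand{\epsilon}{\varepsilon}

\title{Stretching Demi-Bits up to the Relativization Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A demi-bit, in the sense of Rudich \cite{Rud97}, is a generator $b:\bi{n}\to\bi{n+1}$ whose image meets every dense set accepted by a small nondeterministic circuit. Tzameret and Zhang \cite{TZ24} stretched demi-bits by a sublinear amount, gaining one bit from each call to $b$. We improve their theorem, and prove that the improvement is the best that relativizing arguments allow.

\begin{description}[leftmargin=6pt]
\item[Linear stretch:] A single call to a demi-bit of hardness $S$ can gain $\Omega(\log S)$ bits while keeping hardness $S^{\Omega(1)}$. In particular, a demi-bit of hardness $2^{\delta n}$ yields demi-bits $\bi{N}\to\bi{\tau N}$ of hardness $2^{\Omega(N)}$, for every constant $1<\tau<1/(1-\delta)$. From hardness $2^{n^\epsilon}$ we gain $\Omega(N/(\log s)^{1/\epsilon-1})$ bits at hardness $s$, which is $\Omega(\log s)$ times the previous bound.

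\item[Optimality and barrier results:] Relative to suitable oracles, the last bound is tight up to a constant factor, and the ratio $1/(1-\delta)$ is tight up to an additive $O(\delta^2)$. Relative to one such oracle there are demi-bits, there are no super-bits, and there are natural proofs against $\ppoly$. Thus three of Rudich's open problems have no relativizing positive solution.

\item[Average-case hardness:] Certifying that a random $m$-bit string has polynomial-time Kolmogorov complexity above $m-2$ is $2^{\Omega(m)}$-hard for nondeterministic circuits if and only if the same holds at threshold $(1-\alpha)m$ for some constant $\alpha>0$.
\end{description}
\end{abstract}

\tableofcontents

\section{Introduction}

The stretch of an ordinary cryptographic pseudorandom generator hardly matters, since a generator that gains one bit can be iterated to gain polynomially many. Much of cryptography rests on this fact, and so does the natural proofs barrier to circuit lower bounds \cite{RR97}. This paper concerns a weaker kind of generator, for which the usual analysis of iteration fails. We ask how much stretch can be obtained from one bit of it.

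\subsection{Nondeterministic-secure generators and their stretch}

A nondeterministic circuit can easily certify that a string is an output of a generator. Rudich \cite{Rud97} proposed to measure the difficulty of the opposite task, which is to certify that a string is \emph{not} an output.

\begin{definition}[Demi-hardness \cite{Rud97}]\label{def:dh}
Let $g:\bi{n}\to\bi{m}$ with $m>n$. An \textbf{$(s,\alpha)$-distinguisher} for $g$ is a nondeterministic circuit of size at most $s$ that rejects every string in $\img(g)$ and accepts at least an $\alpha$ fraction of $\bi{m}$. The \textbf{demi-hardness} $\Hdh(g)$ is the least integer $s$ for which $g$ has an $(s,1/s)$-distinguisher.
\end{definition}

We call $m-n$ the \emph{stretching length} of $g$. A \emph{generator} is a family of such maps computed by polynomial-size circuits.

\begin{definition}[Demi-bits and super-bits \cite{Rud97}]
A generator $(g_n)$ constitutes \textbf{demi-bits} if $\Hdh(g_n)\ge 2^{n^\epsilon}$ for some $\epsilon>0$ and all large $n$. It constitutes \textbf{super-bits} if, for some $\epsilon>0$ and all large $n$, every nondeterministic circuit $D$ of size below $2^{n^\epsilon}$ satisfies
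\[
\bP_y[D\text{ accepts }y]-\bP_x[D\text{ accepts }g_n(x)]<2^{-n^\epsilon}.
\]
When the stretching length is $1$ we speak of a demi-bit or a super-bit.
\end{definition}

Super-bits are demi-bits, and Rudich showed that super-bits can be stretched polynomially. He asked whether a demi-bit can be stretched by even one further bit. Tzameret and Zhang answered this question.

\begin{theorem*}[\cite{TZ24}]
If a demi-bit exists, then for each constant $0<c<1$ there are demi-bits with seed length $N$ and stretching length $N^c$.
\end{theorem*}

Their algorithm applies a demi-bit $b:\bi{n}\to\bi{n+1}$ to $N/n$ disjoint blocks of the seed. It gains $N/n$ bits and retains roughly the hardness of $b$ at length $n$. Since a distinguisher for one block breaks the whole output, super-polynomial hardness forces $n=\omega(\log N)$. The gain is therefore $o(N/\log N)$, however hard $b$ is.

To our knowledge this theorem has not been improved; it is the bound quoted by Kraj\'{\i}\v{c}ek in 2026 \cite{Kra26}. Meanwhile, demi-bits have been used to construct proof complexity generators and to prove hardness of range avoidance \cite{Ila25,RWZ26,LRZ26}, and several of these results assume linear or polynomial stretch outright.

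\begin{openproblem*}[\cite{TZ24}]
Can a demi-bit be stretched linearly, or polynomially? Do length-doubling demi-bits yield a demi-hard pseudorandom function generator?
\end{openproblem*}

\subsection{Relations to barrier results}

A \emph{natural property} \cite{RR97} is an efficiently recognisable dense set of truth tables. It is \emph{useful} against a circuit class if it contains no function from that class. Rudich ruled out useful natural properties against $\ppoly$, even nondeterministically recognisable ones, by stretching a super-bit into a pseudorandom function generator. He asked whether demi-bits would suffice.

\begin{openproblem*}[Problems 1, 3 and 4 of \cite{Rud97}]
Suppose that a demi-bit exists. Must there be a super-bit? Must there be a pseudorandom function generator of exponential demi-hardness? Are nondeterministic natural properties useful against $\ppoly$ then impossible?
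\end{openproblem*}

A positive answer to any of these would entail a very large stretch. Limits on stretching therefore bear on all three.

\section{Contributions, significance and context}

We give a new stretching algorithm and a matching oracle construction. Together they show that, for relativizing arguments, the achievable stretch is governed by the logarithm of the hardness divided by the seed length.

\subsection{Stretching demi-bits further}

\begin{theorem*}[Informal; Theorems \ref{thm:main} and \ref{thm:one}]
A demi-bit $b:\bi{n}\to\bi{n+1}$ of hardness $S$ can be converted, with one call to $b$, into a generator of hardness $s$ with $n+1$ output bits and seed length
\[
n-\log S+2\log s+O(\log n).
\]
Hence $N/n$ calls give stretching length $\Omega((N/n)\log S)$ at hardness $S^{\Omega(1)}$. If $S=2^{\Omega(n)}$, one call gives linear stretch at hardness $2^{\Omega(n)}$.
\end{theorem*}

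\subsubsection{Discussion and significance}

The theorem applies to every demi-bit. Table~\ref{tab} compares it with the previous bound. If the hardness is to be preserved up to a polynomial, the algorithm of \cite{TZ24} gains a constant number of bits, while ours gains $\Omega(\log S)$. For demi-bits of hardness $2^{\Omega(n)}$, this answers the question about linear stretch affirmatively.

We do not obtain linear stretch from hardness $2^{n^\epsilon}$ with $\epsilon<1$. That question remains open, and our second result shows that no relativizing proof can answer it positively.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
Given hardness & Target hardness & \cite{TZ24} & This paper & Relativized limit\\ \hline
$2^{\delta n}$ & $2^{\Omega(N)}$ & $O(1)$ & $(\frac{\delta}{1-\delta}-\gamma)N$ & $(\frac{\delta}{1-4\delta}+\gamma)N$\\
$2^{n^\epsilon}$ & $2^{\Omega(N^\epsilon)}$ & $O(1)$ & $\Omega(N^\epsilon)$ & $O(N^\epsilon)$\\
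$2^{n^\epsilon}$ & $s$ & $\Theta(N/\log^{1/\epsilon}s)$ & $\Omega(N/\log^{1/\epsilon-1}s)$ & $O(N/\log^{1/\epsilon-1}s)$
\end{tabular}
\caption{Stretching length on seeds of length $N$. Here $0<\epsilon<1$, the constant $\gamma>0$ is arbitrarily small, and $N^{\omega(1)}\le s\le 2^{N^\epsilon/10}$. The limit in the first row is for $\delta<1/10$.}\label{tab}
\end{table}

\subsubsection{Applications in average-case complexity}

Following Santhanam \cite{San20}, Tzameret and Zhang used stretching to compare the zero-error average-case hardness of time-bounded Kolmogorov complexity at different thresholds. Their thresholds differ by a sublinear amount. For exponential hardness we can bridge a linear gap.

\begin{theorem*}[Informal; Theorem \ref{thm:kolm}]
$\Kpoly[m-2]$ is $2^{\Omega(m)}$-hard against nondeterministic circuits if and only if $\Kpoly[(1-\alpha)m]$ is, for some constant $\alpha>0$.
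\end{theorem*}

\subsubsection{Technique overview}

We gain stretch by shortening the seed. A first attempt is to fix $\ell\approx\log S$ seed bits. If all $2^\ell$ restrictions of $b$ had small distinguishers, their conjunction would reject all of $\img(b)$. But it might reject everything else too, as can happen when $b$ copies the fixed bits to its output.

We therefore consider many partitions of the seed space. Write a seed as $(z,t)$ with $|t|=\ell$, and let $t$ be an affine function of a \emph{prefix} of $z$. Suppose that every such restriction has a distinguisher accepting almost all strings. When one of them accepts $y$, it proves that no preimage of $y$ satisfies the corresponding affine equations. For a typical $y$, these proofs eliminate all but $O(2^\ell)$ pairs (prefix of $z$, value of $t$) at each prefix length. A nondeterministic circuit can thus extend the surviving prefixes one bit at a time, and arrive at a short list that provably contains every preimage of $y$. Evaluating $b$ on the list certifies that $y\notin\img(b)$. As $b$ is hard, some restriction must resist all distinguishers of very high density. Adding a small-bias shift to its output handles density $1/s$.

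The idea that hardness $S$ should be worth $\log S$ linear functions of the seed comes from the hard-core bits of Goldreich and Levin \cite{GL89}. Growing a list prefix by prefix is familiar from that work and from \cite{KM93}, and our bound on the list size is the leftover hash calculation \cite{ILL89}. Covering by shifts goes back to Lautemann \cite{Lau83}, and Ilango \cite{Ila25} applied it to demi-bits. Ren, Wang and Zhong \cite{RWZ26} and Li, Ren and Zhong \cite{LRZ26} apply hash functions and dispersers to the \emph{output} of demi-bits, which spends stretch to obtain a stronger form of hardness. Our final step, which runs independent copies in parallel, is that of \cite{TZ24}.

\subsection{The limits of relativizing stretch}

\begin{theorem*}[Informal; Theorem \ref{thm:oracle} and Corollaries \ref{cor:limits} and \ref{cor:rudich}]
For each row of Table~\ref{tab} there is an oracle relative to which a demi-bit of the given hardness exists, and no generator of the target hardness exceeds the limit in the last column. Relative to an oracle, demi-bits can have any prescribed hardness $2^{o(n)}$ while every generator of linear stretch is broken by deterministic polynomial-size circuits.
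\end{theorem*}

\subsubsection{Discussion and significance to barrier results}

The limits hold for all generators in the oracle world, however they use the demi-bit. They give negative answers, relative to an oracle, to all three of Rudich's problems above. They also show that a larger initial stretch need not help. Relative to an oracle, length-doubling demi-bits exist and demi-bits of output length $2.01N$ do not.

The closest earlier separations we know of concern meta-complexity. Ren and Santhanam \cite{RS22} gave an oracle under which the minimum circuit size problem has different average-case complexity at size parameters $2^{n/2}$ and $2^{n/4}$. Hirahara and Nanashima \cite{HN22} separated errorless from error-prone average-case complexity of $\mathsf{NP}$ by an oracle. Here we need hardness against nondeterministic circuits, together with a tight bound on the stretch.

\subsubsection{Technique overview}

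Let $2^\lambda$ be the desired hardness. The oracle decides a $\mathsf{PSPACE}$-complete problem, and it marks $2^{4\lambda}$ random $n$-bit strings with random labels of about $\lambda$ bits. On a marked seed, the demi-bit replaces the last $\lambda+1$ bits by the label.

A generator may have some marked strings hardwired. To reach any other one, it must spend about $n-4\lambda$ seed bits, and in return it receives only about $\lambda$ bits that a $\mathsf{PSPACE}$ machine cannot predict. This exchange rate bounds the stretch. The counting is in the spirit of Gennaro and Trevisan \cite{GT00}, and setting aside the hardwired strings resembles Unruh's presampling \cite{Unr07}.

The hardness of the demi-bit needs a separate argument, because an accepting computation can rely on a string being \emph{un}marked. One new mark may then destroy many computations at once. We handle this by exposing the marks in an order that depends on the distinguisher.

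\section{Preliminaries and basic concepts}

\subsection{Notations and conventions}

\begin{itemize}
\item Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Random choices are uniform.
\item Strings are vectors over $\mathbb F_2$, so $+$ on strings is bitwise XOR. The prefix of $z$ of length $j$ is $z[1..j]$.
\item The \emph{density} of $X\subseteq\bi{m}$ is $\mu(X)=|X|/2^m$.
\end{itemize}

\subsection{Computational models}

Circuits have fan-in two. Their size is the number of gates, with a separate gate for each input and each output. A nondeterministic circuit has extra \emph{witness} inputs, and accepts a string if some witness makes it output $1$. An \emph{$\cO$-circuit} may also have gates for membership in the language $\cO$, and such a gate contributes its fan-in to the size. There are $2^{O(s\log s)}$ circuits of size at most $s$ of each of these kinds. In statements made relative to $\cO$, generators and distinguishers are both $\cO$-circuits.

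We use Batcher's sorting network \cite{Bat68}, which sorts $R$ records of $k$ bits with a circuit of size $R\cdot\poly(k,\log R)$. It follows that $R$ look-ups in a table of at most $R$ bits can be performed together in size $R\cdot\poly(\log R)$. To do so, sort the requests and the table entries by address, pass each table bit along to the requests that follow it, and sort the requests back.

\subsection{Hashing and small-bias shifts}

An $\ell\times j$ \emph{Toeplitz matrix} over $\mathbb F_2$ is constant along diagonals, so it is described by $\ell+j-1$ bits. If $A$ is a random such matrix and $u\ne0$, then $Au$ is uniform in $\bi{\ell}$.

Define $\Gamma:\bi{2r}\to\bi{m}$ by $\Gamma(\xi,\zeta)=(\langle\xi^i,\zeta\rangle)_{0\le i<m}$, where $\xi,\zeta\in\mathbb F_{2^r}\cong\mathbb F_2^r$. This map has circuits of size $\poly(m,r)$. Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP92} proved that $|\bE_\omega\,\chi(\Gamma(\omega))|\le m/2^r$ for every nontrivial character $\chi$ of $\mathbb F_2^m$. The following consequence is standard.

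\begin{lemma}\label{lem:shift}
Let $X\subseteq\bi{m}$, and let $Y$ be the set of $y$ such that $y+\Gamma(\omega)\notin X$ for all $\omega$. Then $\mu(X)\mu(Y)\le(m/2^r)^2$.
\end{lemma}
\begin{proof}
By Fourier expansion, Cauchy--Schwarz and Parseval,
\begin{align*}
0=\bE_{y,\omega}\big[1_Y(y)\,1_X(y+\Gamma(\omega))\big]
&=\sum_\chi\widehat{1_Y}(\chi)\,\widehat{1_X}(\chi)\,\bE_\omega\,\chi(\Gamma(\omega))\\
&\ge\mu(X)\mu(Y)-\frac{m}{2^r}\sqrt{\mu(X)\mu(Y)}.\qedhere
\end{align*}
\end{proof}

\section{Stretching demi-bits}\label{sec:stretch}

Let $b:\bi{n}\to\bi{m}$ with $m>n$. Fix $1\le\ell<n$, put $d=n-\ell$, and write seeds as $(z,t)\in\bi{d}\times\bi{\ell}$. A \emph{key} is a triple $(j,A,a)$, where $j\in[d]$, $A$ is an $\ell\times j$ Toeplitz matrix, and $a\in\bi{\ell}$. A key has $O(n)$ bits, and it defines the restriction
\[
b_{j,A,a}(z)=b\big(z,\;A\,z[1..j]+a\big).
\]

\begin{stretchalgorithm}\label{alg}
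We are given $b$, integers $\ell$ and $r$ with $2\le 2r\le\ell<n$, and a key $(j,A,a)$.
\begin{enumerate}
\item Define $g:\bi{n-\ell+2r}\to\bi{m}$ by $g(z,\omega)=b_{j,A,a}(z)+\Gamma(\omega)$.
\item For a seed length $N\ge n$, let $p=\lfloor N/n\rfloor$. Split the seed as $x_1\cdots x_p\,\pi$, where each $x_i$ has length $n-\ell+2r$, and output $G(x_1\cdots x_p\,\pi)=g(x_1)\cdots g(x_p)\,\pi$.
\end{enumerate}
\end{stretchalgorithm}

We will show that some key works. That key is then hardwired, as generators are non-uniform in \cite{Rud97,TZ24}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $b_n:\bi{n}\to\bi{n+1}$ be a generator with $\Hdh(b_n)\ge2^{\lambda(n)}$ for all large $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $C$ such that, for all large $n$ and all $N\ge n$ with $\lambda(n)\ge C\log N$, there is a map $G$ on $\bi{N}$ of circuit size $N^{O(1)}$ with
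\[
\text{stretching length at least }\ \frac{N\lambda(n)}{4n}
\qquad\text{and}\qquad \Hdh(G)\ge2^{\lambda(n)/10}.
\]
\item Suppose $\lambda(n)=\delta n$ for a constant $0<\delta<1$. For every constant $1<\tau<1/(1-\delta)$ there is a generator with seed length $N$, output length at least $\tau N$, and demi-hardness $2^{\Omega(N)}$. It makes one call to $b$.
\end{enumerate}
\end{theorem}

Both parts rest on the following analysis of the first step of the algorithm.

\begin{theorem}[Stretching with one call]\label{thm:one}
There is an absolute constant $c$ with the following property. Let $b:\bi{n}\to\bi{m}$, where $m>n$, have a circuit of size $\sigma$. Suppose that $s\ge2$ and $\Hdh(b)\ge S\ge s^2\sigma^c$. Then for some $\ell$, $r$ and key, the map $g$ of Algorithm~\ref{alg} has circuit size $\sigma^{O(1)}$, satisfies $\Hdh(g)>s$, and has seed length at most
\[
n-\log S+2\log s+c\log\sigma .
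\]
\end{theorem}

\subsection{Shortening the seed}

The next lemma assembles distinguishers for all the restrictions into a distinguisher for $b$.

\begin{lemma}\label{lem:restrict}
There is an absolute constant $c_1$ with the following property. Let $b:\bi{n}\to\bi{m}$, where $m>n$, have a circuit of size $\sigma$, and let $1\le\ell<n$. If every restriction $b_{j,A,a}$ has an $(s_0,1-\frac1{16n})$-distinguisher, then $b$ has a $(2^\ell s_0\sigma^{c_1},\frac14)$-distinguisher.
\end{lemma}

\begin{proof}
Fix such a distinguisher $D_{j,A,a}$ for every key.

\paragraph{Good strings.}
For $y\in\bi{m}$ and $j\in[d]$, let $\eta_j(y)=\bP_{A,a}[D_{j,A,a}\text{ rejects }y]$. Call $y$ \emph{good} if $y\notin\img(b)$ and $\eta_j(y)\le1/4$ for all $j$. We have $\bE_y\,\eta_j(y)\le1/(16n)$, so Markov's inequality gives $\bP_y[\eta_j(y)>1/4]\le1/(4n)$. Also $\mu(\img(b))\le1/2$, since $m>n$. Hence at least a quarter of all strings are good.

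\paragraph{Refuting candidates.}
A \emph{candidate of level $j$} is a pair $(u,t)\in\bi{j}\times\bi{\ell}$. An $\ell\times j$ Toeplitz matrix $A$ \emph{refutes} $(u,t)$ for $y$ if $D_{j,A,t+Au}$ accepts $y$. If $y=b(z,t)$ and $u=z[1..j]$, then $y=b_{j,A,t+Au}(z)$, so $D_{j,A,t+Au}$ rejects $y$. Thus
\begin{equation}\label{eq:sound}
\text{if $y=b(z,t)$, then no matrix refutes $(z[1..j],t)$ for $y$.}
\end{equation}
Call a candidate \emph{stubborn} for $y$ if fewer than half of the matrices refute it.

\begin{claim*}
A good string has at most $4\cdot2^\ell$ stubborn candidates of each level $j\in[d]$.
\end{claim*}

To prove the claim, let $y$ be good, let $B$ be its set of stubborn candidates of level $j$, and put $\nu=|B|/2^\ell$. For random $A$ and $a$, define
\[
X=\big|\{(u,t)\in B:\ t+Au=a\}\big|,\qquad
Y=\begin{cases}1&\text{if $D_{j,A,a}$ rejects $y$,}\\0&\text{otherwise.}\end{cases}
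\]
Each candidate is counted in $X$ with probability $2^{-\ell}$. Two distinct candidates $(u,t)$ and $(u',t')$ are both counted with probability $2^{-2\ell}$ if $u\ne u'$, and with probability $0$ if $u=u'$. So $\bE X=\nu$ and $\mathrm{Var}\,X\le\nu$. Moreover $\bE Y=\eta_j(y)\le1/4$ and $\mathrm{Var}\,Y\le1/4$. By stubbornness,
\[
\bE[XY]=\sum_{(u,t)\in B}2^{-\ell}\,\bP_A[D_{j,A,t+Au}\text{ rejects }y]\ge\frac\nu2 .
\]
Cauchy--Schwarz now gives $\nu/4\le\mathrm{Cov}(X,Y)\le\sqrt\nu/2$. Hence $\nu\le4$, as claimed.

\paragraph{Choosing few matrices.}
Fix $j$, and pick $2m$ matrices independently at random. If a candidate is not stubborn for $y$, the probability that none of them refutes it for $y$ is at most $2^{-2m}$. There are at most $2^{m+n}<2^{2m}$ pairs consisting of a string and a candidate of level $j$. So we can fix $A_{j,1},\dots,A_{j,2m}$ such that, for every $y$,
\begin{equation}\label{eq:few}
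\text{each level-$j$ candidate that is not stubborn for $y$ is refuted for $y$ by some $A_{j,i}$.}
\end{equation}

\paragraph{The distinguisher.}
On input $y$, the nondeterministic circuit $D$ does the following.
\begin{enumerate}
\item For every $j\in[d]$, $i\in[2m]$ and $a\in\bi{\ell}$, it guesses a witness for $D_{j,A_{j,i},a}$ and evaluates that circuit on $y$ and the witness. Let $T_{j,i}[a]$ be the resulting bit.
\item It sets $L_0$ to be the set of all $2^\ell$ pairs $(u,t)$ in which $u$ is the empty string. For $j=1,\dots,d$, it computes the set of level-$j$ candidates
\[
L_j=\big\{(u,t):\ (u[1..j-1],t)\in L_{j-1}\ \text{ and }\ T_{j,i}[t+A_{j,i}u]=0\text{ for all }i\in[2m]\big\},
\]
and rejects if $|L_j|>4\cdot2^\ell$.
\item It accepts if $b(z,t)\ne y$ for every $(z,t)\in L_d$, and rejects otherwise.
\end{enumerate}

Suppose that $y=b(z,t)$. Whatever the guesses are, $T_{j,i}[a]=1$ implies that $D_{j,A_{j,i},a}$ accepts $y$. By \eqref{eq:sound} and induction, $(z[1..j],t)$ belongs to every list $L_j$ that is computed. So $D$ rejects in step 2 or in step 3.

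Suppose that $y$ is good. Guess an accepting witness whenever one exists. By \eqref{eq:few}, every member of $L_j$ is then stubborn for $y$, so by the claim step 2 does not reject. Since $y\notin\img(b)$, step 3 accepts.

It remains to bound the size. Step 1 uses $2md\cdot2^\ell$ circuits of size at most $s_0$. In step 2, store each list as $4\cdot2^\ell$ records with a flag marking those in use. A round consists of $2m$ batches of $8\cdot2^\ell$ look-ups, each batch in a table of $2^\ell$ bits, followed by a sort that moves the survivors to the front. So step 2 has size $2^\ell m^{O(1)}$. Step 3 has size $O(2^\ell\sigma)$. As $\sigma\ge m>n$, the total is at most $2^\ell s_0\sigma^{c_1}$ for an absolute constant $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The constants $c_0,c_2,c_3$ below are absolute. A circuit that compares its input with all outputs of $b$ is a distinguisher of density at least $1/2$, so $S\le2^n\sigma^{c_0}$. Let $r$ be the least integer with $2^r\ge4m\sqrt{ns}$. Then
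\[
2r\le\log s+3\log m+6\le\log s+9\log\sigma .
\]
Since $s\le S$, the map $\Gamma$ has circuit size $\sigma^{O(1)}$. Choose $c_2$ so that composing a circuit of size at most $s$ with the map $(y,\omega)\mapsto y+\Gamma(\omega)$ gives size at most $s\sigma^{c_2}$. Put
\[
c_3=c_0+c_1+c_2+1,\qquad c=c_3+10,\qquad \ell=\lfloor\log(S/s)-c_3\log\sigma\rfloor .
\]
From $S\ge s^2\sigma^c$ we get $\ell\ge\log s+9\log\sigma\ge2r$, and from $S\le2^n\sigma^{c_0}$ we get $\ell<n$. The seed length $n-\ell+2r$ is at most $n-\log S+2\log s+c\log\sigma$.

Assume that for every key $(j,A,a)$ the resulting map $g$ has an $(s,1/s)$-distinguisher $D$. Let $D'$ be the circuit that, on input $y$, guesses $\omega$ and runs $D$ on $y+\Gamma(\omega)$. It has size at most $s\sigma^{c_2}$. It rejects every $y\in\img(b_{j,A,a})$, because all shifts $y+\Gamma(\omega)$ of such a string lie in $\img(g)$. By Lemma~\ref{lem:shift}, the set of strings it rejects has density at most $s(m/2^r)^2\le1/(16n)$.

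Lemma~\ref{lem:restrict} now gives a distinguisher for $b$ of density at least $1/4$ and size at most $2^\ell s\sigma^{c_1+c_2}\le S/2$. Since $S\ge8$, this contradicts $\Hdh(b)\ge S$. So $\Hdh(g)>s$ for some key.
\end{proof}

\subsection{Proof of the main theorem}

For the second step of the algorithm we need a quantitative form of the theorem of Tzameret and Zhang. We include their argument in order to record the parameters.

\begin{lemma}[\cite{TZ24}]\label{lem:product}
Let $g$ be a length-increasing map with a circuit of size $\sigma$, and let $G(x_1\cdots x_p\,\pi)=g(x_1)\cdots g(x_p)\,\pi$, where $\pi$ has any fixed length. Then $\Hdh(G)\ge\Hdh(g)/p-O(\sigma)$.
\end{lemma}

\begin{proof}
Let $s=\Hdh(G)$ and let $D$ be an $(s,1/s)$-distinguisher for $G$. For $0\le i\le p$, let $Z_i$ be the set of strings $y_{i+1}\cdots y_p\,\pi$ such that $D$ accepts $g(x_1)\cdots g(x_i)\,y_{i+1}\cdots y_p\,\pi$ for some $x_1,\dots,x_i$. Then $\mu(Z_0)\ge1/s$ and $\mu(Z_p)=0$, so $\mu(Z_{i-1})-\mu(Z_i)\ge1/(ps)$ for some $i$.

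For a random block $y$ and a random suffix $v$, we therefore have $yv\in Z_{i-1}$ and $v\notin Z_i$ with probability at least $1/(ps)$. Fix $v\notin Z_i$ for which $\{y:yv\in Z_{i-1}\}$ has density at least $1/(ps)$. This set misses $\img(g)$, because $v\notin Z_i$. It is accepted by a nondeterministic circuit of size $s+O(p\sigma)$ that guesses $x_1,\dots,x_{i-1}$. Hence $\Hdh(g)\le ps+O(p\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma=n^{O(1)}$ be the circuit size of $b_n$.

(i) Write $\lambda=\lambda(n)$. If $C$ is large enough, then $c\log\sigma\le\lambda/10$. Theorem~\ref{thm:one}, with $S=2^\lambda$ and $s=2^{\lambda/5}$, gives $g$ with seed length at most $n-\lambda/2$ and $\Hdh(g)>2^{\lambda/5}$. The map $G$ uses $p\ge N/(2n)$ copies of $g$, so its stretching length is at least $N\lambda/(4n)$. By Lemma~\ref{lem:product},
\[
\Hdh(G)\ge2^{\lambda/5}/N-N^{O(1)}\ge2^{\lambda/10},
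\]
again for large enough $C$.

(ii) Define $\beta$ by $1-\delta+3\beta=1/\tau$, so that $0<3\beta<\delta$. Given a large $N$, put $n=\lfloor\tau N\rfloor$ and apply Theorem~\ref{thm:one} with $S=2^{\delta n}$ and $s=2^{\beta n}$. The resulting $g$ has output length $n+1\ge\tau N$, demi-hardness above $2^{\beta n}$, and seed length at most
\[
(1-\delta+2\beta)n+O(\log n)\le n/\tau\le N.
\]
Pad the seed to length $N$ with bits that are ignored. This does not change the image.
\end{proof}

\begin{corollary}\label{cor:subexp}
Suppose there is a demi-bit of demi-hardness at least $2^{n^\epsilon}$, where $0<\epsilon<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $s=s(N)$ with $N^{\omega(1)}\le s\le2^{N^\epsilon/10}$, there is a generator with seed length $N$, demi-hardness at least $s$, and stretching length $\Omega(N/(\log s)^{1/\epsilon-1})$.
\item For every constant $\epsilon\le c<1$, there is a generator with seed length $N$, stretching length at least $N^c$, and demi-hardness $2^{\Omega(N^{\epsilon(1-c)/(1-\epsilon)})}$.
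\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{thm:main}(i) with $n=\lceil(10\log s)^{1/\epsilon}\rceil\le N$. For (ii), apply (i) with $\log s=\eta N^{\epsilon(1-c)/(1-\epsilon)}$ for a small enough constant $\eta>0$.
\end{proof}

In the setting of (ii), the algorithm of \cite{TZ24} gives demi-hardness $2^{\Omega(N^{\epsilon(1-c)})}$.

\begin{remark*}
The proofs above use $b$ and the distinguishers only as subroutines, so they hold relative to every oracle.
\end{remark*}

\subsection{Applications in average-case complexity}

Fix an efficient universal machine. Let $\mathrm K^t(y)$ be the length of a shortest program on which it prints $y$ within $t(|y|)$ steps.

\begin{definition}
Let $\theta$ be a threshold function and let $0<\delta<1$. We say that $\Kpoly[\theta(m)]$ is \textbf{$\delta$-hard} if the following holds for some polynomial $t$ and all large $m$. No nondeterministic circuit of size at most $2^{\delta m}$ accepts at least a $2^{-\delta m}$ fraction of $\bi{m}$ while rejecting every $y$ with $\mathrm K^t(y)\le\theta(m)$.
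\end{definition}

Hardness at a lower threshold immediately implies hardness at a higher one. We prove a converse.

\begin{theorem}\label{thm:kolm}
If $\Kpoly[m-2]$ is $\delta$-hard and $0<\alpha<\delta$, then $\Kpoly[(1-\alpha)m]$ is $\delta'$-hard for some $\delta'>0$.
\end{theorem}

\begin{proof}
Let $t$ be the polynomial in the hypothesis. Encode each program of length at most $n-1$ as an $n$-bit string, by appending a $1$ and then zeros. Let $b_n$ run the encoded program for $t(n+1)$ steps and return its output if this has length $n+1$. In all other cases $b_n$ returns $0^{n+1}$. Then $b_n$ is uniformly computable in polynomial time. Its image contains every $y\in\bi{n+1}$ with $\mathrm K^t(y)\le n-1$, so $\Hdh(b_n)\ge2^{\delta n}$ for large $n$.

Put $\beta=(\delta-\alpha)/4$. Theorem~\ref{thm:one} gives $g$ with $\Hdh(g)>2^{\beta n}$ and seed length
\[
n'\le(1-\delta+2\beta)n+O(\log n)=(1-\alpha-2\beta)n+O(\log n).
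\]
The map $g$ can be evaluated in polynomial time given $n$, $\ell$, $r$, the key, and a polynomial defining $\mathbb F_{2^r}$. These data have a self-delimiting description of at most $c'n$ bits, for a constant $c'$.

Fix an integer $p\ge c'/\beta$. Given a large $m$, put $n+1=\lfloor m/p\rfloor$. Let $G$ consist of $p$ copies of $g$ followed by fewer than $p$ copied bits, so that its output length is exactly $m$. All copies share one key. Hence every output of $G$ is printed in a fixed polynomial time by a program of length at most
\[
pn'+c'n+O(1)\le(1-\alpha-\beta)m+O(\log m)\le(1-\alpha)m .
\]
A circuit that rejects all strings with such programs therefore rejects $\img(G)$. The theorem follows, since $\Hdh(G)\ge2^{\Omega(m)}$ by Lemma~\ref{lem:product}.
\end{proof}

\section{The limits of relativizing stretch}\label{sec:oracle}

Fix a constant $\kappa\ge0$ and a nondecreasing function $\lambda:\bN\to\bN$ with $\log n\le\lambda(n)\le n/10$ for all $n\ge n_0$. Our demi-bits will have stretching length $k(n)=\lfloor\kappa n\rfloor+1$, so $\kappa=0$ gives a single demi-bit. For a power of two $q$, which will bound the size of a generator, define
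\[
\cost_q(n)=n-4\lambda(n)-3\log q,\qquad \gain_q(n)=k(n)+\lambda(n)+1+3\log q .
\]

\begin{theorem}\label{thm:oracle}
There are an oracle $\cO$ and a constant $c$ such that the following hold relative to $\cO$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a generator $b_n:\bi{n}\to\bi{n+k(n)}$ with $\Hdh(b_n)>2^{\lambda(n)}$ for all large $n$.
\item Let $q$ be a sufficiently large power of two. Suppose that $n_1\in\bN$ and $\rho>0$ satisfy
\begin{equation}\label{eq:rate}
\gain_q(n)\le\rho\cdot\cost_q(n)\qquad\text{whenever } n_1\le n\le q .
\end{equation}
Then every circuit of size at most $q$ with $N$ inputs and $M\ge(1+\rho)(N+2)$ outputs has a deterministic $\big((q\,2^{\lambda(n_1)})^c,\frac12\big)$-distinguisher.
\end{enumerate}
\end{theorem}

We choose $\cO$ at random and show that each part holds with probability $1$.

\subsection{The oracle}

An \emph{entry of length $n$} is a pair $e=(x,v)$, consisting of a \emph{point} $x\in\bi{n}$ and a \emph{label} $v\in\bi{k(n)+\lambda(n)+1}$. For each $n\ge n_0$, draw $K_n=2^{4\lambda(n)}$ entries $e_{n,i}=(x_{n,i},v_{n,i})$, all independently and uniformly. Call the points $x_{n,i}$ \emph{marked}. For a marked point $x$ of length $n$, let $f(x)=v_{n,i}$, where $i$ is least with $x_{n,i}=x$. For all other $x$, let $f(x)=\bot$.

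The oracle $\cO$ consists of two kinds of strings:
\begin{itemize}
\item the strings $0\varphi$, where $\varphi$ is a true quantified Boolean formula;
\item the strings $1\langle x,i\rangle$ such that $f(x)\ne\bot$ and the $i$th bit of $1f(x)$ is $1$.
\end{itemize}
Each oracle gate reads $f$ at no more than one point, and we say that it \emph{queries} that point. A computation of a circuit of size $q$ queries at most $q$ points, each of length at most $q$.

For an entry $e=(x,v)$ of length $n$, let $y(e)\in\bi{n+k(n)}$ be the concatenation of $x[1..n-\lambda(n)-1]$ and $v$. Define
\[
b_n(x)=\begin{cases}y(x,f(x))&\text{if $x$ is marked,}\\ 0^{n+k(n)}&\text{otherwise.}\end{cases}
\]
This family has polynomial-size $\cO$-circuits.

\subsection{Hardness of the demi-bits}

Fix $n\ge n_0$ and the entries of all other lengths. Drop the subscript $n$, and write $s=2^{\lambda(n)}$ and $K=s^4$. Say that a nondeterministic $\cO$-circuit $D$ \emph{wins} if
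\begin{itemize}
\item the points $x_1,\dots,x_K$ are distinct,
\item $D$ accepts at least a $1/s$ fraction of $\bi{n+k(n)}$, and
\item $D$ rejects $y(e_i)$ for every $i\in[K]$.
\end{itemize}

\begin{lemma}\label{lem:win}
A fixed circuit $D$ of size at most $s$ wins with probability at most $4\exp(-s^2/16)$.
\end{lemma}

\begin{proof}
For $J\subseteq[K]$, let $D_J$ denote $D$ run with the oracle in which the only entries of length $n$ are the $e_i$ with $i\in J$. Put $t=s^3/4$. Call a set $I\subseteq[K]$ of size $t$ \emph{dispensable} if $D_J$ accepts at least a $1/(2s)$ fraction of all strings for every $J\supseteq[K]\setminus I$.

\paragraph{Finding a dispensable set.}
Fix an outcome in which $D$ wins, and fix one accepting computation for each accepted string. Each computation queries at most $s$ points. For a random $I$ of size $t$, it therefore queries some $x_i$ with $i\in I$ with probability at most $st/K=1/4$. By Markov's inequality, with probability at least $1/2$ over $I$, at least half of the fixed computations query no such point. These remain accepting computations of $D_J$ for every $J\supseteq[K]\setminus I$, so $I$ is dispensable. Averaging over outcomes and using the symmetry of the entries, we get
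\begin{equation}\label{eq:disp}
\bP[D\text{ wins}]\le2\,\bP\big[D\text{ wins and $[t]$ is dispensable}\big].
\end{equation}

\paragraph{Hits.}
If $D_J$ accepts $y$, let $Q_J(y)$ be the set of points queried in its lexicographically first accepting computation on $y$. Otherwise let $Q_J(y)=\emptyset$. Call an entry $e=(x,v)$ a \emph{$J$-hit} if $D_J$ accepts $y(e)$ and $x\notin Q_J(y(e))$. The sets $Q_J(y)$ and the set of $J$-hits depend only on $(e_i)_{i\in J}$.

Each string $y$ equals $y(e)$ for exactly $2^{\lambda(n)+1}=2s$ entries $e$. These have distinct points, of which at most $s$ lie in $Q_J(y)$. So if $D_J$ accepts at least a $1/(2s)$ fraction of strings, then at least a $1/(4s)$ fraction of all possible entries are $J$-hits.

\paragraph{Exposing the entries.}
Suppose that $D$ wins and $[t]$ is dispensable. Start with $J_0=[K]\setminus[t]$. Given $J_{a-1}$, suppose that some $e_{i_a}$ with $i_a\notin J_{a-1}$ is a $J_{a-1}$-hit. Then $D_{J_{a-1}}$ accepts $y(e_{i_a})$, while $D_{[K]}$ rejects it. So the first accepting computation queries a point at which the two oracles differ. That is,
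\begin{equation}\label{eq:kill}
x_{j_a}\in Q_{J_{a-1}}(y(e_{i_a}))
\end{equation}
for some $j_a\notin J_{a-1}$. By the definition of a hit, $j_a\ne i_a$. Put $J_a=J_{a-1}\cup\{i_a,j_a\}$ and continue. When this process stops, say after $h$ steps, we have:
\begin{equation}\label{eq:end}
\text{the $J_h$-hits have density at least $\tfrac1{4s}$, and no $e_i$ with $i\notin J_h$ is a $J_h$-hit.}
\end{equation}

Now fix any sequence $i_1,j_1,\dots,i_h,j_h$ of distinct indices in $[t]$. This fixes the sets $J_a$. Expose the entries indexed by $J_0$, then $e_{i_1},e_{j_1},\dots,e_{i_h},e_{j_h}$ in this order, and then the rest. Given everything exposed before $e_{j_a}$, the event \eqref{eq:kill} has probability at most $s2^{-n}$. Given the entries indexed by $J_h$, the event \eqref{eq:end} has probability at most $(1-\frac1{4s})^{t-2h}$. There are at most $t^{2h}$ sequences of length $2h$, and $(1-\frac1{4s})^{-2}\le2$. Hence
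\begin{align*}
\bP\big[D\text{ wins and $[t]$ is dispensable}\big]
&\le\sum_{0\le h\le t/2}\big(t^2s2^{-n}\big)^h\Big(1-\frac1{4s}\Big)^{t-2h}\\
&\le\exp\Big(-\frac t{4s}\Big)\sum_{h\ge0}\big(2t^2s2^{-n}\big)^h .
\end{align*}
Since $2t^2s=s^7/8\le2^n/8$ and $t/(4s)=s^2/16$, this is at most $2\exp(-s^2/16)$. The lemma follows from \eqref{eq:disp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}(a)]
If the points $x_i$ are distinct, then every $y(e_i)$ lies in $\img(b_n)$. So $\Hdh(b_n)\le s$ implies that two of the points coincide or that some circuit of size at most $s$ wins. The probability of this is at most
\[
K^22^{-n}+2^{O(s\log s)}\cdot4\exp(-s^2/16).
\]
For large $n$ this is at most $2^{-n/5}+2^{-n}$, because $n\le s\le2^{n/10}$. Part (a) holds with probability $1$ by the Borel--Cantelli lemma.
\end{proof}

\subsection{Breaking generators of large stretch}

The \emph{cost} of a point of length $n$ is $\cost_q(n)$. We first show that, apart from a small set of exceptions, a circuit must pay for the marked points it finds out of its seed length.

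\begin{lemma}\label{lem:budget}
With probability $1$, the following holds for all large powers of two $q$, all $n_1\in[q+1]$, and all deterministic $\cO$-circuits $G$ of size at most $q$. Let $N$ be the number of inputs of $G$. There is a set $R$ of at most $q^3$ marked points, each of length at most $q$, such that on every seed, the marked points of length at least $n_1$ outside $R$ that $G$ queries have total cost at most $N+2$.
\end{lemma}

\begin{proof}
Fix $q$, $n_1$ and $G$, and call a point \emph{long} if its length is at least $n_1$. Suppose that no suitable $R$ exists. Then we can choose seeds $u_1,\dots,u_{q^2}$ in turn so that, for each $h$, the long marked points queried on $u_h$ and on no earlier seed have total cost above $N+2$. Indeed, at each stage the set of long marked points queried so far has size at most $q^3$, and so is not suitable.

Describe each of these new points by a triple $(\gamma,n,i)$. Here $\gamma\in[q]$ is the first gate that queries it in a fixed topological order, $n\in[n_1,q]$ is its length, and $i\in[K_n]$ is its least index. The cost of the triple is $\cost_q(n)$. A \emph{record} is a sequence of $q^2$ seeds, each with a list of triples of total cost above $N+2$, in which no pair $(n,i)$ occurs twice. We have shown that if $R$ does not exist, then some record correctly describes the runs of $G$ on its seeds.

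Fix a record, and condition on all labels and on all entries of length below $n_1$. Assuming that the record is correct, we can replay the runs without knowing the long marked points. At a gate named by a triple $(\gamma,n,i)$, we learn that the queried point is $x_{n,i}$, and we answer using $v_{n,i}$. Every other long point that is queried was learnt earlier or is unmarked. Thus the record can be correct only if each $x_{n,i}$ that it names takes one prescribed value. This has probability at most $\prod2^{-n}$, where the product is over all its triples.

Give a triple $(\gamma,n,i)$ the weight $2^{\cost_q(n)-n}=1/(K_nq^3)$, and give a list the product of the weights of its triples. All triples together have weight at most $1/q\le1/2$, so all lists together have weight at most $2$. For a list of total cost above $N+2$, the product $\prod2^{-n}$ is at most $2^{-N-2}$ times its weight. Summing this product over one seed and one such list gives at most $2^N\cdot2^{-N-2}\cdot2=1/2$. So the probability that some record is correct is at most $2^{-q^2}$.

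There are $2^{O(q\log q)}$ pairs $(n_1,G)$. A union bound and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}(b)]
Let $G$ be the given circuit. It queries no point of length above $q$, and $\lambda$ is nondecreasing, so we may assume $n_1\le q+1$. Take $R$ from Lemma~\ref{lem:budget}. Let $f_0$ agree with $f$ on $R$ and on all points of length below $n_1$, and let it be $\bot$ elsewhere. The table of $f_0$ can be written in $q^{O(1)}2^{4\lambda(n_1)}$ bits.

An \emph{extension} is a list of at most $q$ triples $(\gamma,n,v)$, where $\gamma\in[q]$, $n_1\le n\le q$ and $v\in\bi{k(n)+\lambda(n)+1}$, such that the costs $\cost_q(n)$ sum to at most $N+2$. To run $G$ with an extension, evaluate its gates in order, answering queries from a table that is initially $f_0$. When a gate $\gamma$ queries a point of length $n$ and some triple $(\gamma,n,v)$ is listed, use the first such triple to give that point the label $v$ in the table, before answering. Let $W\subseteq\bi{M}$ be the set of outputs obtained from all seeds and all extensions.

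By the choice of $R$, every true run of $G$ is a run with some extension. Hence $\img(G)\subseteq W$.

To count extensions, give a triple $(\gamma,n,v)$ the weight $2^{-\gain_q(n)}=2^{-|v|}q^{-3}$. As before, all triples together have weight at most $1/2$, and all lists together have weight at most $2$. By \eqref{eq:rate}, each extension has weight at least $2^{-\rho(N+2)}$. So there are at most $2^{1+\rho(N+2)}$ extensions, and
\[
|W|\le2^{N+1+\rho(N+2)}\le2^{M-1}.
\]

Membership in $W$ can be decided in polynomial space, given $G$, the table of $f_0$, and the costs and label lengths for $n\le q$. The algorithm enumerates seeds and extensions and evaluates quantified Boolean formulas itself, so it needs no access to $f$. Since true quantified Boolean formulas are $\mathsf{PSPACE}$-complete, the complement of $W$ has a deterministic $\cO$-circuit of size $(q\,2^{\lambda(n_1)})^{O(1)}$. This circuit rejects $\img(G)$ and accepts at least half of $\bi{M}$.
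\end{proof}

\subsection{Consequences for stretching and for barrier results}

\begin{corollary}\label{cor:limits}
The following hold relative to the oracle of Theorem~\ref{thm:oracle}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $\delta=\limsup\lambda(n)/n$. For every $\gamma>0$ there is a constant $C$ such that every circuit of size $q$ with $N\ge C$ inputs and at least
\[
\Big(1+\frac{\kappa+\delta}{1-4\delta}+\gamma\Big)N
\]
outputs has a deterministic $(q^C,\frac12)$-distinguisher.
\item Let $\kappa=0$ and $\lambda(n)=\lceil n^\epsilon\rceil$, where $0<\epsilon<1$. There is a constant $C$ such that every circuit $G$ of size $q\ge C$ with $N$ inputs and $\Hdh(G)>s\ge q^C$ has stretching length at most $C\big(N/(\log s)^{1/\epsilon-1}+1\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may round $q$ up to a power of two, as this affects only the constant $C$.

(i) Let $\rho=\frac{\kappa+\delta}{1-4\delta}+\frac\gamma2$, and let $n_1=B\log q$ for a large integer constant $B$. For all $n\ge n_1$,
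\[
\gain_q(n)\le\big(\kappa+\delta+3/B+o(1)\big)n,\qquad
\cost_q(n)\ge\big(1-4\delta-3/B-o(1)\big)n,
\]
where $o(1)$ tends to $0$ as $q$ grows. So \eqref{eq:rate} holds when $B$ and $q$ are large. For large $N$, the number of outputs is at least $(1+\rho)(N+2)$. Theorem~\ref{thm:oracle}(b) applies, and $2^{\lambda(n_1)}\le2^{n_1}=q^B$.

(ii) Let $L=(\log s)/(4c)$ and $n_1=\lceil L^{1/\epsilon}\rceil$. For large $C$ we have $\log q\le L$ and $\lambda(n_1)\le2L$, so $(q\,2^{\lambda(n_1)})^c\le s$. For $n\ge n_1$ we have $n^\epsilon\ge\log q$, and hence
\[
\gain_q(n)\le7n^\epsilon,\qquad\cost_q(n)\ge n-11n^\epsilon\ge n/2 .
\]
Thus \eqref{eq:rate} holds with $\rho=14L^{1-1/\epsilon}$. Since $\Hdh(G)>s$, Theorem~\ref{thm:oracle}(b) shows that $G$ has fewer than $(1+\rho)(N+2)$ outputs.
\end{proof}

Part (ii) matches Corollary~\ref{cor:subexp}(i) up to a constant factor. Part (i) has three cases of particular interest.
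\begin{itemize}
\item For $\kappa=0$ and $\lambda(n)=\lceil\delta n\rceil$ with $\delta<1/10$, the ratio of output length to seed length is limited to $1+\frac{\delta}{1-4\delta}$. Theorem~\ref{thm:main}(ii) achieves every ratio below $1+\frac\delta{1-\delta}$.
\item For $\kappa=0$ and $\lambda(n)=o(n)$, no linear stretch is possible. So the hypothesis $\lambda(n)=\Omega(n)$ in Theorem~\ref{thm:main}(ii) cannot be replaced by any sublinear bound in a relativizing proof.
\item For $\kappa=1$ and $\lambda(n)=\lceil\sqrt n\,\rceil$, there are demi-bits of output length $2n+1$, and none of output length $(2+\gamma)n$.
\end{itemize}

\begin{corollary}\label{cor:rudich}
For every constant $\kappa\ge0$ there is an oracle relative to which demi-bits of stretching length $\lfloor\kappa n\rfloor+1$ exist, and all of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is no pseudorandom generator secure against polynomial-size circuits, and there is no super-bit.
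\item No polynomial-size function generator with $N$-bit keys and domain size $\omega(N)$ is demi-hard. Its truth tables can be distinguished by a deterministic polynomial-size circuit that reads $O(N)$ entries.
\item Some $\ppoly$-natural property is useful against $\ppoly$. For large $\nu$, it contains at least half of the functions on $\nu$ variables, and none that has circuits of size $2^{\nu/2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\lambda(n)=\lceil\sqrt n\,\rceil$ and an integer $a>1+\kappa$. By Corollary~\ref{cor:limits}(i), every generator with output length at least $aN$ has deterministic polynomial-size distinguishers of density at least $1/2$.

(i) A pseudorandom generator can be stretched to output length $aN$ by the standard iteration, whose analysis relativizes \cite[Section 3.3]{Gol01}. The result is broken with advantage at least $1/2$, so no pseudorandom generator exists. A super-bit would be a pseudorandom generator, since deterministic circuits can be negated.

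(ii) Map a key to the first $aN$ entries of its truth table. This is a generator with output length $aN$.

(iii) Map the description of an $\cO$-circuit of size at most $2^{\nu/2}$ on $\nu$ variables to its truth table. This map has $\Theta(\nu2^{\nu/2})$ inputs and $2^\nu$ outputs, and it has an $\cO$-circuit of size $2^{O(\nu)}$. The set accepted by its distinguisher is the required property.
\end{proof}

\section{Conclusion and future directions}

A demi-bit of hardness $S$ is worth $\Omega(\log S)$ bits of stretch for every $n$ bits of seed, and in the ranges of Table~\ref{tab} relativizing arguments cannot improve this by more than a constant factor. The following questions remain.

\begin{itemize}
\item Can a non-relativizing argument obtain linear stretch from a demi-bit of hardness $2^{n^\epsilon}$? By Theorem~\ref{thm:main}, it would suffice to convert it into a demi-bit of hardness $2^{\Omega(n)}$.
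\item For hardness $2^{\delta n}$ with $\delta<1/10$, the best relativizing ratio lies between $1+\frac\delta{1-\delta}$ and $1+\frac\delta{1-4\delta}$. What is its exact value?
\item The demi-bit in our oracle world is constant on almost all seeds. Can injective demi-bits be stretched further?
\end{itemize}

\begin{thebibliography}{AGHP92}\small

\bibitem[AGHP92]{AGHP92} N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms} 3(3), 1992.

\bibitem[Bat68]{Bat68} K.~E.~Batcher. Sorting networks and their applications. \emph{AFIPS Spring Joint Computer Conference}, 1968.

\bibitem[GL89]{GL89} O.~Goldreich and L.~A.~Levin. A hard-core predicate for all one-way functions. \emph{STOC}, 1989.

\bibitem[Gol01]{Gol01} O.~Goldreich. \emph{Foundations of Cryptography: Basic Tools}. Cambridge University Press, 2001.

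\bibitem[GT00]{GT00} R.~Gennaro and L.~Trevisan. Lower bounds on the efficiency of generic cryptographic constructions. \emph{FOCS}, 2000.

\bibitem[HN22]{HN22} S.~Hirahara and M.~Nanashima. Finding errorless Pessiland in error-prone Heuristica. \emph{CCC}, 2022.

\bibitem[Ila25]{Ila25} R.~Ilango. The oracle derandomization hypothesis is false (and more) assuming no natural proofs. Preprint, 2025.

\bibitem[ILL89]{ILL89} R.~Impagliazzo, L.~A.~Levin and M.~Luby. Pseudo-random generation from one-way functions. \emph{STOC}, 1989.

\bibitem[KM93]{KM93} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM Journal on Computing} 22(6), 1993.

\bibitem[Kra26]{Kra26} J.~Kraj\'{\i}\v{c}ek. Failure of the strong feasible disjunction property. arXiv:2604.04830, 2026.

\bibitem[Lau83]{Lau83} C.~Lautemann. BPP and the polynomial hierarchy. \emph{Information Processing Letters} 17(4), 1983.

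\bibitem[LRZ26]{LRZ26} X.~Li, H.~Ren and Y.~Zhong. Many proof complexity generators inside one demi-bits generator. arXiv:2609.23228, 2026.

\bibitem[RR97]{RR97} A.~A.~Razborov and S.~Rudich. Natural proofs. \emph{Journal of Computer and System Sciences} 55(1), 1997.

\bibitem[RS22]{RS22} H.~Ren and R.~Santhanam. A relativization perspective on meta-complexity. \emph{STACS}, 2022.

\bibitem[Rud97]{Rud97} S.~Rudich. Super-bits, demi-bits, and $N\tilde P/qpoly$-natural proofs. \emph{RANDOM}, 1997.

\bibitem[RWZ26]{RWZ26} H.~Ren, Y.~Wang and Y.~Zhong. Hardness of range avoidance and proof complexity generators from demi-bits. \emph{ITCS}, 2026. arXiv:2511.14061.

\bibitem[San20]{San20} R.~Santhanam. Pseudorandomness and the minimum circuit size problem. \emph{ITCS}, 2020.

\bibitem[TZ24]{TZ24} I.~Tzameret and L.-M.~Zhang. Stretching demi-bits and nondeterministic-secure pseudorandomness. \emph{ITCS}, 2024. arXiv:2304.14700.

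\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. \emph{CRYPTO}, 2007.

\end{thebibliography}

\end{document}
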